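# Free Fields of Any Spin in the de Sitter Static Patch from 1D CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto, Milekhin, Verlinde and Xu showed that two large $N$ 1D CFTs with an equal-energy constraint reproduce a free scalar on a de Sitter geodesic. We prove that such a system reproduces every Bunch–Davies free field, of any mass and spin and in any dimension, throughout the static patch. Fermions and the field strengths of gauge fields are included. Each irreducible particle requires only two pairs of primaries, and this number cannot be lowered in general. Their dimensions are real, so the CFTs are unitary for heavy fields too. The key step is a factorization of boost matrix elements that holds in every nontrivial irreducible unitary representation of the de Sitter group. We also show that in dS$_5$ the leading three-point function of the physical operators is the tree diagram of a local cubic interaction.

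## 1 Introduction

Worldline holography seeks a quantum mechanical description of what one observer in de Sitter space can measure [1–3]. A concrete candidate consists of two identical 1D CFTs, L and R, whose physical observables commute with $H_L-H_R$. Goto, Milekhin, Verlinde and Xu [4] showed that at large $N$ the relative-time average of $\mathcal O^L_{d/2-\Delta}\mathcal O^R_\Delta$ has the Wightman functions of a free scalar with $m^2=4\Delta(d/2-\Delta)$ on a geodesic in dS$_{d+1}$.

The observer can measure much more than this: particles with spin, heavy particles, and fields anywhere inside the horizon. How much of that does a pair of unitary CFTs contain? We will show that it contains all of free field theory.

Let $G=\mathrm{Spin}_0(d+1,1)$ with $d\ge1$. In embedding coordinates the static patch is

$$
X(\tau,\vec x)=\big(\sqrt{1-x^2}\sinh\tau,\ \sqrt{1-x^2}\cosh\tau,\ \vec x\big),\qquad |\vec x|<1, \tag{1}
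$$

and $H$ denotes the boost that shifts $\tau$. By a *Bunch–Davies free field* we mean a $G$-covariant centered Gaussian field, bosonic or fermionic, with Hermitian embedding-space components $\phi_A$ and the following standard properties (see [5] for scalars).

1. The one-particle space is a finite sum of nontrivial irreducible unitary representations of $G$.
2. The vector $\phi_A(X)|0\rangle$ is the boundary value of a holomorphic vector-valued function on the tube $\{Z^2=1,\ \mathrm{Im}\,Z\text{ future timelike}\}$.
3. Correlators in the static patch obey the KMS condition at $\beta=2\pi$.

This class contains massive tensors and spinors. It also contains the gauge-invariant field strengths of massless and partially massless fields, such as the linearized Weyl tensor.

For any such field we construct Hermitian operators $\Phi^J_A(\tau,\vec x)$ in the doubled CFT that satisfy

$$
\boxed{\ \lim_{J\to\infty}\lim_{T\to\infty}\big\langle\Phi^J_{A_1}(\tau_1,\vec x_1)\cdots\Phi^J_{A_n}(\tau_n,\vec x_n)\big\rangle_{\rm CFT_1}
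=\big\langle\phi_{A_1}(\tau_1,\vec x_1)\cdots\phi_{A_n}(\tau_n,\vec x_n)\big\rangle_{{\rm dS}_{d+1}}\ } \tag{2}
$$

for all $|\vec x_i|<1$. Here $T$ is the averaging time and $J$ is the order of a Taylor expansion in $\vec x$. Equation (2) is our main result, and it holds in the following precise sense.

- Each irreducible summand of the one-particle space uses two pairs $(\mathcal O^L,\mathcal O^R)$ of generalized free primaries, with real dimensions $0<h\le1$.
- Each $\Phi^J_A$ is a finite sum of time derivatives of averaged bilinears in these primaries. All of them commute with the same constraint $H_L-H_R$ up to $O(1/T)$.
- At $\vec x_i=0$ no limit in $J$ is needed, and the error is $O(1/T)$ after smearing the times with Schwartz functions. The same holds for all spatial derivatives of the field.
- At general $\vec x_i$ the times are smeared with functions whose Fourier transforms lie in $C_c^\infty$. The convergence in $J$ is then geometric.

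The closest earlier results are [4] and the work of Anninos, Hartnoll and Hofman [1]. Reference [1] factorized the worldline retarded functions of scalars and gravitons, using a separate primary for each angular momentum. It also suggested oppositely charged constituents, an idea we use for heavy fields. In [4] heavy scalars require complex $\Delta$. The bulk extension given there is limited to $d=2$, and its operators do not preserve a common constraint. Recent work [6,7] treats recoil and gravitational scattering of scalar particles in dS$_3$, with complex weights. We stay at $G_N=0$. To our knowledge, the extension to all representations, the bounded number of primaries and the cubic vertex are new.

Our CFT input is that of [4], namely conformal two-point functions and large $N$ factorization, with the constraint imposed after the large $N$ limit. We add only $U(1)$ charges. Section 2 defines the physical operators. Section 3 proves the factorization formula, section 4 proves Wick's theorem, and section 5 combines them to give (2). Section 6 derives the cubic vertex. The appendix contains the pole analysis needed in section 3.

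## 2 Physical operators and their two-point function

Let each CFT contain independent complex generalized free primaries $\mathcal O$, each charged under its own $U(1)$. Such fields exist with either statistics for every $h>0$. We add a term $\mu Q$ to the Hamiltonian for each charge and use the corresponding grand canonical state at $\beta=2\pi$. The nonzero two-point functions are

$$
\langle\mathcal O(t)\mathcal O^\dagger(0)\rangle=e^{-i\mu t}G_h(t),\qquad
\langle\mathcal O^\dagger(t)\mathcal O(0)\rangle=e^{i\mu t}G_h(t),\qquad
G_h(t)=\Big(2i\sinh\tfrac{t-i0}{2}\Big)^{-2h}. \tag{3}
$$

With the convention $\hat f(\omega)=\int dt\,e^{i\omega t}f(t)$,

$$
\hat G_h(\omega)=e^{\pi\omega}\,\frac{|\Gamma(h+i\omega)|^2}{\Gamma(2h)} . \tag{4}
$$

This is positive, so the theory is unitary for every real $\mu$. The conformal limit of the complex SYK model has two-point functions of this form, up to constant factors [8].

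A *pair* consists of $\mathcal O^L$ with dimension $h_L$ and $\mu=-\nu/2$, together with $\mathcal O^R$ with dimension $h_R$ and $\mu=\nu/2$. We give both CFTs the full field content, so that they are identical. For a real window function $g\in C_c^\infty(-1,1)$ define

$$
\boxed{\ \mathbb O_g(\tau)=\frac1{\sqrt T}\int du\;g(u/T)\,\mathcal O^L(\tau+u)\,\mathcal O^R(\tau-u)\ } \tag{5}
$$

The operator of [4] corresponds to $\nu=0$ and a box-shaped window, with time rescaled by two. The time $\tau$ is generated by $H_L+H_R$, and an integration by parts gives

$$
[H_L-H_R,\mathbb O_g]=\frac iT\,\mathbb O_{g'} . \tag{6}
$$

Fix an orthonormal sequence of windows $g_a$ and write $\mathbb O_a=\mathbb O_{g_a}$. In section 4 we show that, as $T\to\infty$,

$$
\begin{aligned}
\langle\mathbb O_a(\tau)\mathbb O_b^\dagger(0)\rangle&\to\delta_{ab}\int\frac{d\omega}{2\pi}\,e^{-i\omega\tau+\pi\omega}\,S(\omega),\\
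\langle\mathbb O_a^\dagger(\tau)\mathbb O_b(0)\rangle&\to\delta_{ab}\int\frac{d\omega}{2\pi}\,e^{-i\omega\tau+\pi\omega}\,S(-\omega),
\end{aligned} \tag{7}
$$

where

$$
S(\omega)=\frac{\big|\Gamma\big(h_L+\frac i2(\omega+\nu)\big)\,\Gamma\big(h_R+\frac i2(\omega-\nu)\big)\big|^2}{2\,\Gamma(2h_L)\Gamma(2h_R)} . \tag{8}
$$

One pair therefore produces infinitely many independent physical operators. The label $a$ will carry the angular momentum and the polarization of the bulk field.

## 3 Split representation for an arbitrary de Sitter particle

Take any nontrivial irreducible unitary representation of $G$. Let $V$ be its space of $K$-finite vectors, where $K=\mathrm{Spin}(d+1)$. These are the vectors that lie in a finite-dimensional representation of $K$. For $v,w\in V$ define the spectral density by

$$
\langle v,e^{-iH\tau}w\rangle=\int\frac{d\omega}{2\pi}\,e^{-i\omega\tau}\rho_{vw}(\omega). \tag{9}
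$$

We will prove that there are two functions $S_0,S_1$ of the form (8), with $0<h_L,h_R\le1$, such that

$$
\boxed{\ \rho_{vw}(\omega)=\sum_{\epsilon=0,1}\sum_a\overline{P^{\epsilon a}_v(\omega)}\,P^{\epsilon a}_w(\omega)\,S_\epsilon(\omega)\ } \tag{10}
$$

The $P_w^{\epsilon a}$ are polynomials that depend linearly on $w$. For each $w$ only finitely many of them are nonzero.

We use three classical theorems.

- *Casselman's subrepresentation theorem* [9]. As a $(\mathfrak g,K)$-module, $V$ embeds in an induced representation $I(\sigma,\delta)$. Here $\delta\in\mathbb C$ and $\sigma$ is an irreducible representation of $M=\mathrm{Spin}(d)$ on a space $V_\sigma$.
- *The Howe–Moore theorem* [10]. The matrix element (9) tends to zero as $|\tau|\to\infty$.
- *The matrix Fejér–Riesz theorem* [11]. A Hermitian matrix polynomial that is positive definite almost everywhere on $\mathbb R$ equals $P(\omega)^\dagger P(\omega)$ on $\mathbb R$, for some square matrix polynomial $P$.

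No classification of the unitary representations is needed.

### Boundary wave functions

The space $I(\sigma,\delta)$ consists of the $K$-finite conformal wave functions of spin $\sigma$ and weight $\delta$ on the boundary sphere [12]. In flat coordinates $y\in\mathbb R^d$ they take the form

$$
f(y)=(1+y^2)^{-\delta}F(s_y),\qquad s_y=\frac{1+y^i\gamma_i\gamma_{d+1}}{\sqrt{1+y^2}}\in K, \tag{11}
$$

and the boost acts by $(e^{-iH\tau}f)(y)=e^{-\delta\tau}f(e^{-\tau}y)$. The function $F:K\to V_\sigma$ obeys $F(sm)=\sigma(m)^{-1}F(s)$ for $m\in M$. Since it is $K$-finite, it is a polynomial in the Clifford components of $s$.

Set $\kappa=0$ if $\sigma$ is a tensor and $\kappa=1$ if it is a spinor. Then $F(-s)=(-1)^\kappa F(s)$. Bringing all terms to a common denominator gives

$$
f(y)=\frac{p(y)}{(1+y^2)^{\delta+n/2}},\qquad \deg p\le n,\qquad n\equiv\kappa \pmod 2 . \tag{12}
$$

We may raise $n$ by any even number. Write $y=e^u\hat y$, and let $p_k$ be the part of $p$ of degree $k$. Then

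$$
|y|^\delta f=\sum_{k=0}^np_k(\hat y)\,\varphi^\delta_k(u),\qquad
\varphi_k^\delta(u)=\frac{e^{(k-n/2)u}}{(2\cosh u)^{\delta+n/2}} . \tag{13}
$$

On this function the boost is a translation in $u$.

### Parity

Define $(\Pi f)(y)=f(-y)$, with no action on the spin index. This involution of $I(\sigma,\delta)$ commutes with $H$ and $M$. It reverses the signs of the translations and special conformal generators. Hence $\Pi V$ is again an irreducible submodule.

If $\Pi V=V$, then $\Pi$ is unitary, because the invariant inner product is unique up to scale and $\Pi^2=1$. Otherwise $V\cap\Pi V=0$. In that case we replace $V$ by the orthogonal sum $V\oplus\Pi V$, with the norm that makes $\Pi$ unitary. The Howe–Moore theorem applies to both summands.

In either case $V=\bigoplus V_{\epsilon,\ell}$, where $\Pi=(-1)^\epsilon$ on $V_{\epsilon,\ell}$ and $\ell$ labels the $M$-type. Each summand is invariant under $H$, and $\rho_{vw}$ vanishes between different summands. It is therefore enough to treat a single nonzero $V_{\epsilon,\ell}$.

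### Mellin transform

The integral $\int d^dy\,\tilde f^\dagger f$ is an invariant pairing between $I(\sigma,d-\delta^*)$ and $I(\sigma,\delta)$. It is nondegenerate on each $K$-type, and each $K$-type occurs finitely often. For every $v\in V$ we can thus choose $\tilde f_v\in I(\sigma,d-\delta^*)$ whose pairing with $V$ equals $\langle v,\cdot\,\rangle$. It follows that

$$
\langle v,e^{-iH\tau}w\rangle=\int d^dy\;\tilde f_v^\dagger\,e^{-iH\tau}f_w , \tag{14}
$$

since both sides are real analytic in $\tau$ and have the same Taylor series at zero. For a scalar, (14) is the familiar split representation [4,13].

Expand $\tilde f_v$ and $f_w$ as in (13), with a common large $n$. For $w\in V_{\epsilon,\ell}$ only $k\equiv\epsilon$ occurs, and the angular integral selects terms $\tilde p_j$ of the same parity. So

$$
\langle v,e^{-iH\tau}w\rangle=\sum_{j,k\equiv\epsilon}c_{jk}\,C_{jk}(\tau),\qquad
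C_{jk}(\tau)=\int du\,\varphi_j^{d-\delta}(u)\,\varphi_k^\delta(u-\tau), \tag{15}
$$

with $c_{jk}=\int d\hat y\,\tilde p_j^\dagger p_k$. The Beta integral gives

$$
\hat C_{jk}(\omega)=
\frac{\Gamma\big(\frac{d-\delta+j+i\omega}2\big)\Gamma\big(\frac{d-\delta+n-j-i\omega}2\big)}{2\,\Gamma(d-\delta+\frac n2)}\cdot
\frac{\Gamma\big(\frac{\delta+k-i\omega}2\big)\Gamma\big(\frac{\delta+n-k+i\omega}2\big)}{2\,\Gamma(\delta+\frac n2)} . \tag{16}
$$

Let $\epsilon'\in\{0,1\}$ be $\epsilon+\kappa$ modulo 2. Every term (16) is a polynomial times $\Gamma_+\Gamma_-$, where

$$
\Gamma_+=\Gamma\big(\tfrac{\delta+\epsilon'+i\omega}2\big)\Gamma\big(\tfrac{d-\delta+\epsilon+i\omega}2\big),\qquad
\Gamma_-=\Gamma\big(\tfrac{\delta+\epsilon-i\omega}2\big)\Gamma\big(\tfrac{d-\delta+\epsilon'-i\omega}2\big). \tag{17}
$$

For gauge fields these Gamma functions can have poles on the real axis or in the wrong half-plane. Taken at face value, such poles would require operators of non-positive dimension. In appendix A we show that unitarity always cancels them. The result is

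$$
\rho_{vw}=\sum_{j,k} c_{jk}\hat C_{jk}=R_{vw}(\omega)\,S_\epsilon(\omega), \tag{18}
$$

where $R_{vw}$ is a polynomial. The parameters of $S_\epsilon$ are

$$
\nu=\mathrm{Im}\,\delta,\qquad h_L\equiv\frac{\mathrm{Re}\,\delta+\epsilon'}2,\qquad h_R\equiv\frac{d-\mathrm{Re}\,\delta+\epsilon}2\pmod 1, \tag{19}
$$

with both dimensions taken in $(0,1]$.

### Sum of squares

Let $m_w(\omega,\hat y)$ be the sum over $k$ of $p_k(\hat y)$ times the second fraction in (16). Equivalently, $m_w$ is the sum of the two analytically continued integrals of $e^{-i\omega u}|y|^\delta f_w$ over $u>0$ and over $u<0$. It is therefore independent of $n$, and $m_{Hw}=\omega\, m_w$.

Divide $m_w$ by $\Gamma(\frac{\delta+\epsilon-i\omega}2)\Gamma(\frac{\delta+\epsilon'+i\omega}2)$. The quotient is a polynomial in $\omega$ with values in the type $\ell$ subspace of $L^2(S^{d-1})\otimes V_\sigma$. That subspace is finite-dimensional by Frobenius reciprocity. If $m_w=0$, then $\rho_{ww}=0$ by (18), and so $w=0$.

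Thus $V_{\epsilon,\ell}$ is a submodule of a free $\mathbb C[\omega]$-module of finite rank. Since $\mathbb C[\omega]$ is a principal ideal domain, $V_{\epsilon,\ell}$ has a finite basis $e_1,\dots,e_r$ over $\mathbb C[H]$.

The matrix $R_{e_ie_j}(\omega)$ is positive semidefinite on $\mathbb R$, because $\rho_{ww}\ge0$ for all $w$. Its determinant is not identically zero. Otherwise a polynomial null vector would give a nonzero $w$ of zero norm. The Fejér–Riesz theorem then gives $R=P^\dagger P$. For $w=\sum_jq_j(H)e_j$ we set

$$
P_w^{\epsilon a}(\omega)=\sum_jP_{aj}(\omega)\,q_j(\omega). \tag{20}
$$

Assigning disjoint ranges of the label $a$ to different $\ell$ proves (10).

For the principal series the polynomials are explicit. There $\tilde f_v=f_v$, so $\rho_{vw}=\int d\hat y\,m_v^\dagger m_w$. Up to a constant, the $P_w^{\epsilon a}$ are the coefficients of $m_w$ in orthonormal $V_\sigma$-valued spherical harmonics, divided by $\Gamma(h_L+\frac i2(\omega+\nu))\,\Gamma(h_R-\frac i2(\omega-\nu))$.

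## 4 Wick's theorem

We now show that every correlator of the operators $\mathbb O_a$ and $\mathbb O_a^\dagger$, smeared with Schwartz functions, equals the Wick sum built from (7) up to $O(1/T)$. This is a central limit theorem of a familiar kind [14]. It follows from the time average alone, without the non-factorized random couplings used in [4].

Set $\omega=\omega_L+\omega_R$ and $\xi=\omega_L-\omega_R$. In frequency space, an operator smeared with $f(\tau)$ contributes the vertex factor $\sqrt T\,\hat f(\omega)\,\hat g(T\xi)$. The correlator is a sum over a pairing of the L fields and a pairing of the R fields. Together the two pairings divide the operators into closed loops of even length.

A loop of length two with ordering $\mathbb O_a\mathbb O_b^\dagger$ gives

$$
\int\frac{d\omega\,d\xi}{2(2\pi)^2}\;\hat G_{h_L}\big(\tfrac{\omega+\xi+\nu}2\big)\,\hat G_{h_R}\big(\tfrac{\omega-\xi-\nu}2\big)\,
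\hat f_1(-\omega)\hat f_2(\omega)\;T\,\hat g_a(-T\xi)\hat g_b(T\xi). \tag{21}
$$

The function $\hat G_h$ and its derivative are polynomially bounded. We may therefore set $\xi=0$ in the first two factors, at a cost of $O(1/T)$. Parseval's identity for the windows then gives the first line of (7). The opposite ordering reverses the sign of $\nu$ and gives the second line.

For a longer loop, assign the square root of each propagator to each of its two endpoints. Since $\hat f$ and $\hat g$ are Schwartz functions, for $T\ge1$ every dressed vertex is bounded by

$$
k_T(\omega_L,\omega_R)=\frac{c\,\sqrt T}{(1+|\omega|)^2\,(1+T|\xi|)^2}. \tag{22}
$$

Regard $k_T$ as an integral kernel. Its Hilbert–Schmidt norm is $O(1)$. Its row and column integrals are $O(T^{-1/2})$, so the Schur test gives $\|k_T\|=O(T^{-1/2})$. A loop of length $2j$ is bounded by the trace of a product of $2j$ such kernels, with frequency reflections inserted between them. It is therefore at most

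$$
\|k_T\|_{\rm HS}^2\,\|k_T\|^{2j-2}=O(T^{1-j}). \tag{23}
$$

Up to $O(1/T)$, only the terms in which the L and R pairings coincide survive. In these terms the bilinears are contracted as units, with the signs appropriate to their total statistics. This is Wick's theorem. Operators built from different pairs have no mutual contractions.

## 5 Bulk fields as matrix elements

### Fields on the geodesic

We use components in the frame carried along by the boost, so that $\phi_A(\tau,\vec x)=e^{iH\tau}\phi_A(0,\vec x)e^{-iH\tau}$. For $0<\mathrm{Im}\,\tau<\pi$ the point (1) lies in the tube. Property 2 therefore defines a normalizable vector $v_A(\vec x)=\phi_A(i\pi/2,\vec x)|0\rangle$, and

$$
\phi_A(\tau,\vec x)|0\rangle=e^{iH\tau}e^{\pi H/2}\,v_A(\vec x) \tag{24}
$$

as a distribution in $\tau$.

Let $I=(A,\alpha)$, where $\alpha$ is a multi-index. Put $\phi_I(\tau)=\partial_x^\alpha\phi_A(\tau,0)$ and $v_I=\partial_x^\alpha v_A(0)$. The point $X(i\pi/2,0)=(i,0,\vec0)$ is fixed by $K$. By covariance, the derivatives of the field at this point up to any given order span a finite-dimensional representation of $K$. Hence each $v_I$ is $K$-finite. The reverse passage, from $K$-finite vectors to de Sitter fields, is developed in [15].

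From (24),

$$
\langle\phi_I(\tau)\phi_{I'}(0)\rangle=\int\frac{d\omega}{2\pi}\,e^{-i\omega\tau+\pi\omega}\rho_{II'}(\omega),\qquad \rho_{II'}\equiv\rho_{v_Iv_{I'}} . \tag{25}
$$

For either statistics, the KMS condition reads $\rho_{II'}(\omega)=\rho_{I'I}(-\omega)$.

Suppose first that the one-particle space is irreducible. Introduce two independent pairs with the parameters (19), and choose their statistics so that the bilinears $\mathbb O_{\epsilon,a}$ have the statistics of $\phi$. The dictionary is

$$
\boxed{\ \Phi_I(\tau)=\frac1{\sqrt2}\sum_{\epsilon,a}P_{v_I}^{\epsilon a}(-i\partial_\tau)\,\mathbb O_{\epsilon,a}^\dagger(\tau)+\text{h.c.}\ } \tag{26}
$$

By (7) and (10), the contraction $\langle\mathbb O\mathbb O^\dagger\rangle$ contributes $\frac12e^{\pi\omega}\rho_{II'}(\omega)$ to the Fourier transform of $\langle\Phi_I\Phi_{I'}\rangle$. The contraction $\langle\mathbb O^\dagger\mathbb O\rangle$ contributes $\frac12e^{\pi\omega}\rho_{I'I}(-\omega)$. By the KMS condition the two add up to (25).

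Section 4 now shows that all smeared correlators of the $\Phi_I$ equal those of the $\phi_I$ up to $O(1/T)$. If the one-particle space is reducible, we apply (10) to the component of $v_I$ in each summand and add the resulting operators.

### Extension to the static patch

Define

$$
\Phi_A^J(\tau,\vec x)=\sum_{|\alpha|\le J}\frac{x^\alpha}{\alpha!}\,\Phi_{(A,\alpha)}(\tau). \tag{27}
$$

As $T\to\infty$, its correlators become those of the degree $J$ Taylor polynomial of $\phi_A$. The timelike tube theorem [16] says that worldline operators generate the static patch algebra. We need the more specific fact that this Taylor series converges up to the horizon.

For a unit vector $\hat x$ and complex $\zeta$ with $|\zeta|<1$, consider the point

$$
Z(\zeta)=X(i\pi/2,\zeta\hat x)=\big(i\sqrt{1-\zeta^2},\,0,\,\zeta\hat x\big). \tag{28}
$$

Its imaginary part is future timelike, because $\mathrm{Re}\sqrt{1-\zeta^2}>0$ and

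$$
\big(\mathrm{Re}\sqrt{1-\zeta^2}\big)^2-(\mathrm{Im}\,\zeta)^2=\tfrac12\big(|1-\zeta^2|+1-|\zeta|^2\big)>0 . \tag{29}
$$

So $v_A(\zeta\hat x)$ is holomorphic in the unit disk. By Cauchy's estimate, the degree $J$ Taylor polynomial approximates $v_A(\vec x)$ in norm with error $O\big((|\vec x|/r)^J\big)$, for any $r$ with $|\vec x|<r<1$.

Smearing (24) with $f(\tau)$ applies the operator $\hat f(H)e^{\pi H/2}$ to $v_A(\vec x)$. This operator is bounded when $\hat f$ has compact support. The smeared two-point functions therefore converge geometrically, and by Wick's theorem so do all correlators. This completes the proof of (2).

In particular, the limiting operators obey the bulk field equations and the bulk commutation relations, including those at spacelike separation.

### Examples

The table lists the dimensions (19), modulo 1, using the standard weights [12]. They depend on the spin only through $\kappa$ and $\delta$.

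| Field | $\delta$ | The two pairs $(h_L,h_R)$ |
|---|---|---|
| principal series boson | $\frac d2+i\nu$ | $(\frac d4,\frac d4)$ and $(\frac d4+\frac12,\frac d4+\frac12)$ |
| principal series fermion | $\frac d2+i\nu$ | $(\frac d4+\frac12,\frac d4)$ and $(\frac d4,\frac d4+\frac12)$ |
| complementary series boson | real | $(\frac\delta2,\frac{d-\delta}2)$ and $(\frac{\delta+1}2,\frac{d-\delta+1}2)$ |
| photon, graviton, even $d\ge4$ | $d-1,\ d$ | $(\frac12,\frac12)$ and $(1,1)$ |
| photon, graviton, odd $d\ge3$ | $d-1,\ d$ | $(\frac12,1)$ and $(1,\frac12)$ |

Suppose $d$ is even and $\mathrm{Re}\,\delta$ is an integer. Then only $h=\frac12$ and $h=1$ occur. Take the former to be fermionic and the latter bosonic, so that the bilinears are fermionic exactly when $\kappa=1$. These primaries are ordinary free chiral fermions and currents, and no large $N$ limit is needed. This covers every principal series field in dS$_3$.

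For a light scalar, $\phi$ and $\partial_i\phi$ correspond to $(p,n)=(1,0)$ and $(y_i,2)$ in (12). Writing $\Gamma(a\pm b)$ for the product over both signs, (16) gives

$$
\rho\ \propto\ \Gamma\big(\tfrac{\delta+\ell\pm i\omega}2\big)\,\Gamma\big(\tfrac{d-\delta+\ell\pm i\omega}2\big),\qquad \ell=0,1, \tag{30}
$$

in agreement with [1]. The case $\ell=0$ is the result of [4], with $\delta=2\Delta$.

This example also shows that one pair is not enough. With a single pair, any operator of the form (26) has density $q(\omega)S(\omega)+q(-\omega)S(-\omega)$ for some polynomial $q$. The poles of (30) lie on the imaginary axis, which forces $\nu=0$. The densities for $\ell=0$ and $\ell=1$ would then have the same poles, with finitely many exceptions. That is false unless $2\delta-d$ is an odd integer.

## 6 A cubic vertex at finite averaging time

If the primaries have a nonzero three-point function, $T^{-1/2}$ acts as a bulk coupling. In dS$_5$ we can identify the resulting vertex exactly.

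Let each CFT contain a neutral Hermitian primary of dimension 1, with two-point function $G_1$ and three-point function

$$
C_{L,R}\;G_{1/2}(t_{12})\,G_{1/2}(t_{13})\,G_{1/2}(t_{23}). \tag{31}
$$

An example with $C=2\sqrt2$ is $:\!\chi^2\!:/\sqrt2$, where $\chi$ is a real bosonic generalized free field of dimension $\frac12$. Set $\Phi=\mathbb O_g/\sqrt{4\pi^3}$, with $\int g^2=1$.

We work at Euclidean times $\tau_j=-i\theta_j$ with $2\pi>\theta_1>\theta_2>\theta_3\ge0$. These label points $X_j$ on a great circle of $S^5$. Then

$$
G_{1/2}(\tau_{ij}+u_{ij})\,G_{1/2}(\tau_{ij}-u_{ij})=\frac1{D_{ij}},\qquad D_{ij}=2\cosh u_{ij}-2X_i\cdot X_j . \tag{32}
$$

The limiting two-point function is

$$
G^{\rm dS}(X_1,X_2)=\frac1{4\pi^3}\int\frac{du_1}{D_{12}^2}. \tag{33}
$$

The integrand is the propagator of a conformal scalar on $\mathbb R\times S^5$. Its integral over $\mathbb R$ is the canonically normalized propagator of mass $m^2=4$ on $S^5$.

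In the three-point function the integrand decays exponentially in the differences $u_{ij}$. Up to a relative error $O(1/T)$, we may thus evaluate the three windows at the same point:

$$
\langle\Phi\Phi\Phi\rangle=\frac{C_LC_R\int g^3}{(4\pi^3)^{3/2}\sqrt T}\int\frac{du_1\,du_2}{D_{12}D_{13}D_{23}}\bigg|_{u_3=0}+O(T^{-3/2}). \tag{34}
$$

The star-triangle identity [17] in six dimensions states that

$$
\int \frac{d^6z}{|z-z_1|^4\,|z-z_2|^4\,|z-z_3|^4}=\frac{\pi^3}{z_{12}^2z_{13}^2z_{23}^2}. \tag{35}
$$

Substitute $z=e^{u_0}X_0$ and $z_j=e^{u_j}X_j$. The Weyl factors cancel, leaving

$$
\int\frac{du_0\,dX_0}{D_{01}^2D_{02}^2D_{03}^2}=\frac{\pi^3}{D_{12}D_{13}D_{23}} . \tag{36}
$$

Insert this in (34). The integrals over $u_0,u_1,u_2$ become independent integrals over $u_{01},u_{02},u_{03}$, and each produces a propagator (33). We obtain

$$
\boxed{\ \langle\Phi\Phi\Phi\rangle=-\lambda\int_{S^5}dX\prod_{j=1}^3G^{\rm dS}(X,X_j)+O(T^{-3/2}),\qquad
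\lambda=-\frac{8\pi^{3/2}\,C_LC_R}{\sqrt T}\int g^3\ } \tag{37}
$$

The leading term is the tree diagram of the local interaction $\lambda\phi^3/3!$ in the Bunch–Davies state. It is the full function of the three times, and it continues analytically to the Lorentzian geodesic.

## 7 Concluding remarks

We have shown that the doubled CFT$_1$ contains every Bunch–Davies free field in the whole static patch. The spin and dimension of the bulk enter mainly through the polynomials in (26). The CFT itself needs only four primaries per particle, with dimensions fixed by (19). It follows that agreement of free correlators cannot by itself select the spacetime dimension or the spin content of a holographic dual.

The result has limits. Equation (2) concerns limits of correlation functions, and we do not claim de Sitter symmetry at finite $T$. Outside the principal series the polynomials come from a finite matrix factorization, for which we have no closed form. The interaction result (37) covers one three-point function in dS$_5$, and we make no claim about four-point functions.

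Gravitational backreaction is not included. A natural next step is to combine the spinning operators (26) with the shockwave analysis of [6,7].

## A Location of the poles

Here we prove (18). Fix $v,w\in V_{\epsilon,\ell}$ and let $C(\tau)=\langle v,e^{-iH\tau}w\rangle$. Choose $n$ so large that $2\,\mathrm{Re}\,\delta+n$ and $2(d-\mathrm{Re}\,\delta)+n$ are both positive.

**Convergence.** The Fourier integral of $C_{jk}$ converges absolutely to (16) in the horizontal strip where the four Gamma functions in the numerator have arguments of positive real part. This strip is nonempty provided that each argument containing $+i\omega$, added to each argument containing $-i\omega$, has positive real part. Twice these four sums are

$$
2\delta+n,\qquad 2(d-\delta)+n,\qquad d+j+k,\qquad d+2n-j-k . \tag{38}
$$

All have positive real part. The strip depends on $j$ and $k$, and it need not contain the real axis.

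**Separation of the poles.** Split $\hat C_{jk}$ into the integral $\hat C_{jk}^>$ over $\tau>0$ and the integral $\hat C_{jk}^<$ over $\tau<0$. The first is holomorphic in and above the strip. The second is holomorphic in and below it.

The relation $\hat C^<_{jk}=\hat C_{jk}-\hat C^>_{jk}$ continues $\hat C^<_{jk}$ upward. In that region the only poles come from the two Gamma functions containing $+i\omega$, whose product is a polynomial times $\Gamma_+$. Thus $\hat C^<_{jk}/\Gamma_+$ is entire. In the same way, $\hat C^>_{jk}/\Gamma_-$ is entire. By linearity, both statements hold for the half-line transforms $\hat C^<$ and $\hat C^>$ of $C$.

**Decay.** The function $C$ is bounded, so $\hat C^>$ is holomorphic in the open upper half-plane. By the Howe–Moore theorem $C(\tau)\to0$. Hence $\eta\,\hat C^>(\omega+i\eta)\to0$ as $\eta\to0^+$ for every real $\omega$, which excludes poles on the real axis. Likewise $\hat C^<$ has no poles in the closed lower half-plane.

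The Fourier transform of $C$ is therefore

$$
\rho_{vw}=\hat C^>+\hat C^<=\sum_{j,k}c_{jk}\hat C_{jk}=Q_{vw}\,\Gamma_+\Gamma_- , \tag{39}
$$

with $Q_{vw}$ a polynomial. This function is regular on the real axis. Moreover, $\rho_{vw}/\Gamma_+$ is holomorphic in the upper half-plane and $\rho_{vw}/\Gamma_-$ is holomorphic in the lower half-plane.

**Comparison with $S_\epsilon$.** With the parameters (19), define

$$
B_+(\omega)=\Gamma\big(h_L+\tfrac i2(\omega+\nu)\big)\,\Gamma\big(h_R+\tfrac i2(\omega-\nu)\big),\qquad B_-(\omega)=\overline{B_+(\bar\omega)} . \tag{40}
$$

Then $S_\epsilon$ is a positive constant times $B_+B_-$. The arguments in $B_+$ differ from those in $\Gamma_+$ by integers, so $\Gamma_+/B_+$ is rational.

The poles of each factor of $\Gamma_+$ lie on an arithmetic progression. Because $0<h_L,h_R\le1$, the corresponding factor of $B_+$ has a pole at every point of that progression in the open upper half-plane. Hence $\Gamma_+/B_+$ has no poles there.

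For the lower half-plane, take any nonzero $w\in V_{\epsilon,\ell}$. The function $\rho_{ww}$ is nonzero and real on the real axis, so its poles are symmetric under complex conjugation. By (39), its poles far above the axis are exactly those of $\Gamma_+$, and its poles far below are exactly those of $\Gamma_-$, counted with multiplicity. It follows that the arguments in $\Gamma_-$ differ by integers from those in $B_-$, in some order. As before, $\Gamma_-/B_-$ is rational and has no poles in the open lower half-plane.

Since $1/B_\pm$ are entire, $\rho_{vw}/(B_+B_-)$ is a rational function with no poles above, below or on the real axis. It is therefore a polynomial, which proves (18).

## References

[1] D. Anninos, S. A. Hartnoll and D. M. Hofman, *Static patch solipsism: conformal symmetry of the de Sitter worldline*, arXiv:1109.4942.

[2] V. Chandrasekaran, R. Longo, G. Penington and E. Witten, *An algebra of observables for de Sitter space*, arXiv:2206.10780.

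[3] V. Narovlansky and H. Verlinde, *Double-scaled SYK and de Sitter holography*, arXiv:2310.16994.

[4] K. Goto, A. Milekhin, H. Verlinde and J. Xu, *Generalized free fields in de Sitter from 1D CFT*, arXiv:2605.03037.

[5] J. Bros and U. Moschella, *Two-point functions and quantum fields in de Sitter universe*, arXiv:gr-qc/9511019.

[6] D. Kim, T. Marini, D. Tietto, H. Verlinde and J. Xu, *Diagrammatic rules for de Sitter worldline correlators: some positive news for static patch observers*, arXiv:2612.04480.

[7] T. Marini and H. Verlinde, *Towards a holographic dual description of de Sitter shockwave scattering*, arXiv:2612.39796.

[8] S. Sachdev, *Bekenstein–Hawking entropy and strange metals*, arXiv:1506.05111.

[9] W. Casselman and D. Miličić, Duke Math. J. 49 (1982) 869; A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton (1986), chapter VIII.

[10] R. Howe and C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979) 72.

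[11] M. Rosenblum and J. Rovnyak, Bull. Amer. Math. Soc. 77 (1971) 287; L. Ephremidze, *An elementary proof of the polynomial matrix spectral factorization theorem*, arXiv:1011.3777.

[12] Z. Sun, *A note on the representations of SO(1,d+1)*, arXiv:2111.04591.

[13] C. Sleight, *A Mellin space approach to cosmological correlators*, arXiv:1906.12302.

[14] P. Breuer and P. Major, J. Multivariate Anal. 13 (1983) 425; D. Goderis, A. Verbeure and P. Vets, Probab. Theory Relat. Fields 82 (1989) 527.

[15] J. Frahm, K.-H. Neeb and G. Ólafsson, *Realization of unitary representations of the Lorentz group on de Sitter space*, arXiv:2401.17140.

[16] A. Strohmaier and E. Witten, *The timelike tube theorem in curved spacetime*, arXiv:2303.16380.

[17] K. Symanzik, *On calculations in conformal invariant field theories*, Lett. Nuovo Cim. 3 (1972) 734.
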